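\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,esint,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbf U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Parabolic systems with general weights]{Sharp weighted estimates for singular-degenerate parabolic systems with the conormal boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study divergence form parabolic systems on the half-space whose coefficients carry a doubling weight $\omega(x_d)$. We prove solvability in mixed-norm weighted Sobolev spaces under a pair of Muckenhoupt conditions linking $\omega$ to the weight of the norm. These conditions are necessary when $\omega$ is an $A_2$ weight on Whitney intervals, and the doubling hypothesis cannot be omitted. The leading coefficients may be merely measurable in both $t$ and $x_d$, except for one block. This extends the theorem of Bekmaganbetov and Dong for $\omega=x_d^\alpha$, and is new also for those weights.
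\end{abstract}
\maketitle

\section{Introduction}

Fix $d,n\in\mathbb N$, $T\in(-\infty,\infty]$, and a weight $\omega$ on $\R_+=(0,\infty)$. Write $x=(x',x_d)$, $\R^d_+=\R^{d-1}\times\R_+$, $\Omega_T=(-\infty,T)\times\R^d_+$, and $d\mu=\omega(x_d)\,dx\,dt$. This paper concerns the system of $n$ equations
\begin{equation}\label{eq}
\omega a_0(x_d)u_t-D_i(\omega A^{ij}D_ju)+\lambda\omega C_0u=-D_i(\omega F^i)+\sqrt\lambda\,\omega f\quad\text{in }\Omega_T,
\end{equation}
with $\omega=\omega(x_d)$ and the conormal boundary condition
\begin{equation}\label{bc}
\lim_{x_d\to0^+}\omega\,(A^{dj}D_ju-F^d)=0 .
\end{equation}
We ask when solutions satisfy
\begin{equation}\label{est}
\|Du\|+\sqrt\lambda\|u\|\le N\bigl(\|F\|+\|f\|\bigr)
\end{equation}
in the space $L_{q,p}(\Omega_T,w\,d\mu)$, where $w=w_0(t)w_1(x)$ and
\[
\|g\|=\Bigl(\int_{-\infty}^T\Bigl(\int_{\R^d_+}|g|^pw_1\,\omega\,dx\Bigr)^{q/p}w_0\,dt\Bigr)^{1/q}.
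\]
For $\omega=x_d^\alpha$ with $\alpha>-1$, Bekmaganbetov and Dong \cite[Theorem 2.2]{BD} proved \eqref{est} and unique solvability. They assume that $w_0\in A_q(\R)$, that $w_1\in A_p(\mu)$, and that $A^{ij}$ and $C_0$ have small mean oscillation in $(t,x')$. The scalar case is due to Dong and Phan \cite{DP23}.

Our first objective is to replace $x_d^\alpha$ by a general doubling weight and to find the exact condition on $w_1$. Put
\begin{equation}\label{theta}
m(y)=\int_0^y\omega,\qquad \theta(y)=\frac{y\,\omega(y)}{m(y)},\qquad d\ell=\frac{d\mu}{\theta(x_d)} .
\end{equation}
The condition is
\begin{equation}\label{cond}
w_1\theta\in A_p(\ell)\quad\text{and}\quad w_1\theta^{1-p}\in A_p(\ell).
\end{equation}
Roughly, its two halves govern the gradient and the flux. Pairs of $A_p$ weights of this kind are familiar from Bloom's commutator theorem \cite{Bl}. We prove that \eqref{cond} is sufficient. We also prove that it is necessary, already for the weighted heat equation, whenever $\omega$ is an $A_2$ weight on Whitney intervals. For $\omega=x_d^\alpha$ the function $\theta$ is constant, so \eqref{cond} reduces to $w_1\in A_p(\mu)$ and the class of spatial weights in \cite{BD} is optimal. Among all doubling weights, the theorem of \cite{BD} holds verbatim precisely for those that are $A_r$ weights on Whitney intervals for every $r>1$.

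Our second objective is to remove the regularity in time. We need small mean oscillation only in $x'$, for all coefficients other than $A^{dd}$. The block $A^{dd}$ may be merely measurable in $x_d$ or, when $a_0$ is constant, in $t$. For $\omega\equiv1$ this class of coefficients was treated by Dong and Kim \cite{DK11}. One cannot let $A^{dd}$ be merely measurable in both variables: by Dong and Li \cite{DL}, the estimate can then fail for any $p\ne2$, even when $d=n=1$ and $\omega\equiv1$.

The closest earlier result on general weights is that of Dong and Phan \cite{DP21}. They take $q=p$ and $w=1$, and assume that $\omega\in A_2$ satisfies an $A_1$ condition on Whitney intervals. We show that the correct local condition for $w=1$ is $A_{\min(p,p')}$. Weights of several variables were studied under smallness conditions on their oscillation in \cite{CMP,BDGP}, and in \cite{FP} for the conormal problem with a degenerate heat capacity. Counterexamples for $A_p$ weights with $p>2$ appear in \cite{SU}, and weights with Lipschitz logarithm are treated in \cite{KR}. For the nondegenerate conormal problem with time-measurable coefficients, see \cite{DJK}.

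In our setting, gradients of homogeneous solutions are unbounded, and the unweighted $L_p$ theory is in general false for $p$ near $1$ or $\infty$. Thus the mean oscillation argument of \cite{BD} is unavailable. We first prove pointwise bounds in one space dimension, adapting the bootstrap in \cite[Lemma 4.5]{BD}. A stopping time argument in the style of Lerner \cite{Le} turns them into reverse H\"older inequalities between any two admissible weighted spaces. We then pass from $L_2(\mu)$ to the desired space in finitely many steps, changing the exponent and the weight together. Each step uses duality and the real-variable method of Caffarelli--Peral \cite{CP} and Shen \cite{Sh}.

Section \ref{s2} states the results, and Section \ref{s3} collects facts on weights and $L_2$ solutions. Section \ref{s4} treats simple coefficients. The main theorem is proved in Section \ref{s5}, lower-order terms are added in Section \ref{s6}, and necessity is proved in Section \ref{s7}.

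\section{Notation and main results}\label{s2}

\subsection{Notation}
Weights are positive and finite a.e., $p'=p/(p-1)$, and $a\approx b$ means $N^{-1}a\le b\le Na$. We always assume that $m(y)<\infty$ for all $y$ and that $1/\omega\in L_{1,\rm loc}(\R_+)$. The letters $\mu$ and $\ell$ also denote the corresponding measures on $\R_+$ and $\R^d_+$.

We call $\omega$ \emph{doubling} if there are $K\ge1$ and $\beta\ge2$ such that
\begin{equation}\label{doub}
\mu(J)\ge K^{-1}(|J|/|I|)^\beta\mu(I)\quad\text{for all bounded intervals }J\subset I\subset\R_+ .
\end{equation}
A \emph{Whitney interval} is an interval $(y_1,y_2)$ with $0<y_1<y_2\le2y_1$. We write $\omega\in A_r^W$ if
\[
\sup_I\Bigl(\fint_I\omega\,dy\Bigr)\Bigl(\fint_I\omega^{1-r'}dy\Bigr)^{r-1}<\infty,
\]
where $I$ runs over Whitney intervals.

Let $I_r(y)=(y-r,y+r)\cap\R_+$. The \emph{cylinder} with center $(t,x',y)$, $y\ge0$, and radius $r$ is
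\[
Q=(t-r^2,t)\times B'_r(x')\times I_r(y),
\]
and $cQ$ has the same center and radius $cr$. Spatial cylinders are defined by omitting the first factor. For a measure $\nu$, put
\[
[w]_{A_p(\nu)}=\sup_Q\Bigl(\fint_Qw\,d\nu\Bigr)\Bigl(\fint_Qw^{1-p'}d\nu\Bigr)^{p-1}.
\]
For a weight $w$ on $\R^d_+$ or on $\Omega_\infty$, we write $w\in\cW_p(\omega)$ if
\[
[w]_{\cW_p}:=\max\bigl\{[w\theta]_{A_p(\ell)},\,[w\theta^{1-p}]_{A_p(\ell)}\bigr\}<\infty .
\]

The coefficients are measurable $n\times n$ matrices. We assume $a_0=a_0^T$ and, for some $\kappa\in(0,1]$,
\begin{equation}\label{ell}
A^{ij}\xi_j\cdot\xi_i\ge\kappa|\xi|^2,\quad a_0\eta\cdot\eta\ge\kappa|\eta|^2,\quad C_0\eta\cdot\eta\ge\kappa|\eta|^2,\quad |A|,|a_0|,|C_0|\le\kappa^{-1}.
\end{equation}
Put
\[
\U=(Du,\sqrt\lambda u),\qquad G=(F^1,\dots,F^d,f),\qquad \cA\U=(A^{1j}D_ju,\dots,A^{dj}D_ju,\sqrt\lambda C_0u).
\]
We call $u$ a \emph{solution with data $G$} if
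\[
\int_{\Omega_T}\bigl(-a_0u\cdot\varphi_t+(\cA\U-G)\cdot(D\varphi,\sqrt\lambda\varphi)\bigr)d\mu=0
\]
for all $\varphi\in C_0^\infty((-\infty,T)\times\R^d)$. Solutions in a cylinder $Q$ are defined using test functions supported in $(t-r^2,t)\times B_r'(x')\times(y-r,y+r)$. Such a solution is an \emph{energy solution} if $u,Du\in L_2(Q,\mu)$, and it is \emph{homogeneous} if $G=0$.

\subsection{Main theorems}
Coefficients on $\Omega_\infty$ satisfying \eqref{ell} are called \emph{simple} if they depend only on $(t,x_d)$ and one of the following holds:
\begin{enumerate}
\item[(a)] $A^{dd}=A^{dd}(x_d)$;
\item[(b)] $A^{dd}=A^{dd}(t)$ and $a_0$ is constant.
\end{enumerate}

\begin{assumption}[$\gamma_0,R_0$]\label{ass}
For every cylinder $Q\subset\Omega_T$ of radius at most $R_0$, there are simple coefficients $\bar\cA$, with the same $a_0$, such that $\fint_Q|\cA-\bar\cA|\,d\mu\le\gamma_0$.
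\end{assumption}

In \cite[Assumption 2.1]{BD}, all entries of $\bar\cA$ must depend on $x_d$ alone.

\begin{thm}\label{main}
Let $p,q\in(1,\infty)$ and $R_0\in(0,\infty]$, and assume \eqref{doub} and \eqref{ell}. Let $[w_0]_{A_q(\R)}\le K$ and $[w_1]_{\cW_p}\le K$. There are positive $\gamma_0,\lambda_0,N$, depending only on $d,p,q,\kappa,K,\beta$, with the following property.

Suppose that Assumption \ref{ass} holds, $\lambda>0$, and $\lambda\ge\lambda_0R_0^{-2}$. Then for every $G\in L_{q,p}(\Omega_T,w\,d\mu)$, problem \eqref{eq}--\eqref{bc} has a unique solution with $u,Du\in L_{q,p}(\Omega_T,w\,d\mu)$, and \eqref{est} holds. If $R_0=\infty$, then \eqref{est} also holds for every such solution when $\lambda=0$.
\end{thm}

The singular lower-order terms of \cite{BD} can be included. If $w_1=w_2(x')w_3(x_d)$, let $K_2,K_3\in(0,\infty]$ be upper bounds, uniform in $r>0$, for
\[
\Bigl(\int_0^r\frac{w_3\omega}{y^p}\Bigr)^{\frac1p}\Bigl(\int_r^\infty(w_3\omega)^{1-p'}\Bigr)^{\frac1{p'}}
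\quad\text{and}\quad
\Bigl(\int_r^\infty w_3\omega^{1-p}\Bigr)^{\frac1p}\Bigl(\int_0^r\frac{w_3^{1-p'}\omega}{y^{p'}}\Bigr)^{\frac1{p'}},
\]
respectively. For other $w_1$, set $K_2=K_3=\infty$.

\begin{cor}\label{lower}
In the setting of Theorem \ref{main}, add
\[
-D_i(\omega x_d^{-1}B^iu)+\omega x_d^{-1}\hat B^iD_iu+\omega x_d^{-2}Cu
\]
to the left side of \eqref{eq} and $\omega x_d^{-1}F_0$ to the right side, and add $x_d^{-1}B^du$ inside the parentheses in \eqref{bc}. Here $F_0\in L_{q,p}(\Omega_T,w\,d\mu)$, and $F_0=0$ if $K_3=\infty$. There are $\varepsilon,M>0$, depending on the same parameters, such that the following holds. If $K_1\ge0$, $\lambda\ge MK_1^2$, and
\begin{gather*}
|B|\le\varepsilon K_2^{-1}+K_1x_d,\qquad|\hat B|\le\varepsilon K_3^{-1}+K_1x_d,\\
|C|\le\varepsilon(K_2K_3)^{-1}+(K_2^{-1}+K_3^{-1})K_1x_d+K_1^2x_d^2,
\end{gather*}
then the conclusions of Theorem \ref{main} hold with the estimate
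\[
\|\U\|+K_2^{-1}\|u/x_d\|\le N(\|G\|+K_3\|F_0\|).
\]
\end{cor}

For $\omega=x_d^\alpha$, this contains Theorems 2.2 and 2.3 of \cite{BD}.

For the converse, let $\cT_0:G\mapsto\U$ be the $L_2(\Omega_\infty,\mu)$ solution operator (Section \ref{s3}) of the scalar equation with $a_0=1$ and $\cA=\Id$. We say that \emph{the model estimate holds} in a given norm if $\|\cT_0G\|\le N_0\|G\|$ for all $\lambda>0$ and $G\in L_2(\Omega_\infty,\mu)$.

\begin{thm}\label{nec}
Assume \eqref{doub}, and let $p,q\in(1,\infty)$.
\begin{enumerate}
\item[(i)] Let $\omega\in A_2^W$ and $w_0\in A_q(\R)$, and let $w_1$ be any weight on $\R^d_+$. The model estimate holds in $L_{q,p}(w\,d\mu)$ if and only if $w_1\in\cW_p(\omega)$.
\item[(ii)] Suppose that $\omega\in A_2^W$ or that $\max(p,p')>\beta$. The model estimate holds in $L_p(\mu)$ if and only if $\omega\in A^W_{\min(p,p')}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{verb}
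For a doubling weight $\omega$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\omega\in A_r^W$ for every $r>1$.
\item[(ii)] $\cW_p(\omega)=A_p(\mu)$ for every $p$, so that Theorem \ref{main} applies to all $w_1\in A_p(\mu)$.
\item[(iii)] The model estimate holds in $L_p(\mu)$ for every $p\in(1,\infty)$.
\end{enumerate}
\end{cor}

\begin{prop}\label{cex}
Theorem \ref{main} is false without \eqref{doub}. For $\omega(y)=e^{-1/y}$ we have $1\in\cW_p(\omega)$ for every $p$. Yet for each $p\ne2$ there is a system with $n=2$ and constant coefficients for which \eqref{est} fails to hold in $L_p(\mu)$ uniformly for large $\lambda$.
\end{prop}

\begin{remark}
(1) For $\omega=y^\alpha|y-1|^\gamma$ with $\alpha>-1$ and $0<\gamma<1$, the estimate holds in $L_p(\mu)$ exactly when $1+\gamma<p<1+1/\gamma$. These weights are not covered by \cite{BD,DP21}.

(2) The condition $\omega\in A_2^W$ follows from \eqref{cond} (Lemma \ref{class}). It cannot simply be deleted from Theorem \ref{nec}, because the estimate in $L_2(\mu)$ holds for every $\omega$. For doubling $\omega\notin A_2^W$, we do not characterize the remaining cases, namely $w_1\not\equiv1$, $q\neq p$, or $2<\max(p,p')\le\beta$.
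\end{remark}

\section{Weights and $L_2$ solvability}\label{s3}

Except in Proposition \ref{cex}, we assume \eqref{doub} from now on. We use the standard theory of $A_p(\nu)$ weights for a doubling measure $\nu$ \cite{Ca}. Such a weight $w$ satisfies a reverse H\"older inequality. The measure $w\nu$ is doubling, and $w\nu(E)\le N(\nu(E)/\nu(Q))^\delta w\nu(Q)$ for $E\subset Q$. The maximal operator for $\nu$ is of weak type $(1,1)$ and is bounded on $L_r(\nu)$ for $r>1$.

For an interval $I\subset\R_+$, put
\[
\theta_I=\mu(I)/\ell(I),\qquad h_I(y)=1+\theta_I/\theta(y).
\]
We write $\theta_Q$ and $h_Q$ when $I$ is the last factor of $Q$. The function $h_Q$ will describe the size of gradients of homogeneous solutions.

\begin{lem}\label{weights}
{\rm(i)} If $I=(y_1,y_2)$, then $\ell(I)\approx|I|\,m(y_2)/y_2$. Hence $\ell$ is doubling, and $\theta_I\approx1$ if $|I|\approx y_2$. On a Whitney interval, $\theta_I/\theta\approx\mu(I)/(|I|\omega)$.

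{\rm(ii)} For $r>1$, we have $\omega\in A^W_{r'}$ if and only if $\sup_I\fint_Ih_I^r\,d\mu<\infty$, the supremum being over all intervals. If $\omega\in A_2^W$, then also $\int_Ih_I\,dy\le N|I|$.
\end{lem}

\begin{proof}
By \eqref{doub}, $m(y)\approx m(2y)\approx\mu((y,2y))$. So $m(y)/y$ is comparable to a constant on each Whitney interval, and $\ell((y,2y))\approx\mu((y,2y))$. Summing over dyadic intervals gives (i). On Whitney intervals, (ii) is the definition of $A^W_{r'}$ and of $A_2^W$. If $y_2>2y_1$, sum over the intervals $J=(2^{-j-1}y_2,2^{-j}y_2)$, for which $\theta_J\approx\theta_I\approx1$.
\end{proof}

\begin{lem}\label{class}
Let $w^*=w^{1-p'}$. Then $w\in\cW_p(\omega)$ if and only if $w\in A_p(\mu)$ and, for all $Q$,
\begin{equation}\label{hQ}
\int_Qh_Q^pw\,d\mu\le N\int_Qw\,d\mu,\qquad\int_Qh_Q^{p'}w^*d\mu\le N\int_Qw^*d\mu .
\end{equation}
In that case $w^*\in\cW_{p'}(\omega)$ and $\omega\in A_2^W$. All implications are quantitative.
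\end{lem}

\begin{proof}
Write $\langle g\rangle_{r,Q}=(\fint_Q|g|^rd\ell)^{1/r}$ and $\rho=(w\theta)^{1/p}$. Put
\[
X=\langle\rho\rangle_{p,Q},\quad X'=\langle1/\rho\rangle_{p',Q},\quad Y=\langle\rho/\theta\rangle_{p,Q},\quad Y'=\langle\theta/\rho\rangle_{p',Q}.
\]
Membership in $\cW_p(\omega)$ means $XX'\le N$ and $YY'\le N$. The other three conditions read
\[
XY'\le N\theta_Q,\qquad\theta_QY\le NX,\qquad\theta_QX'\le NY',
\]
and they clearly imply the first two.

Conversely, H\"older's inequality gives $XX'\ge1$, $YY'\ge1$, $XY'\ge\theta_Q$, and $X'Y\ge\langle1/\theta\rangle_{1,Q}\ge1/\theta_Q$. If $XX'YY'\le N$, it follows that $XY'\approx\theta_Q$ and $X'Y\approx1/\theta_Q$. This yields the three conditions. It also yields $\theta_Q\langle1/\theta\rangle_{1,Q}\le N$, whence $\omega\in A_2^W$. The conditions are symmetric in $(p,w)$ and $(p',w^*)$.
\end{proof}

We recall the $L_2$ theory, following Kaplan \cite{Ka} and \cite[Section 3]{BD}. Let $T=\infty$ and $\lambda>0$. Let $\mathcal V$ be the completion of $C_0^\infty(\R^{d+1})|_{\Omega_\infty}$ under the $L_2(\mu)$ norm of $(|\partial_t|^{1/2}u,\U)$, and let $\mathfrak a$ be the bilinear form of \eqref{eq} on $\mathcal V$. Since $a_0$ is symmetric and independent of $t$, we have $\mathfrak a(u,u)\ge\kappa\|\U\|^2_{L_2(\mu)}$. If $\mathcal H$ is the Hilbert transform in $t$, then $\mathfrak a(u,\varphi+\delta\mathcal H\varphi)$ is coercive on $\mathcal V$ for small $\delta$ of the appropriate sign.

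By the Lax--Milgram lemma, each $G\in L_2(\mu)$ determines a unique solution $u\in\mathcal V$. The operator $\cT:G\mapsto\U$ has norm at most $\kappa^{-1}$. Its adjoint $\cT^*$ is the solution operator of the system with transposed coefficients and reversed time.

A function $g$ with bounded support and $g,Dg\in L_2(\mu)$ can be approximated by smooth functions in these norms. To see this, truncate its components, mollify in $(t,x')$, and replace $x_d$ by $\max(x_d,\varepsilon)$. Then approximate $D_dg$ and integrate in $x_d$, using $1/\omega\in L_{1,\rm loc}(\R_+)$. Thus the usual argument with Steklov averages applies to homogeneous energy solutions. For $\lambda\ge0$ and cutoff functions $\phi$, it gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\int\phi^2|\U|^2d\mu\le N\int\bigl(|D\phi|^2+|\phi\phi_t|\bigr)|u|^2d\mu .
\end{equation}

\section{Systems with simple coefficients}\label{s4}

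In this section $\omega\in A_2^W$ and the coefficients are simple. In case (b) we also assume that $A^{dd}(t)$ is smooth with bounded derivatives. No constant depends on this smoothness, on $\lambda$, or on $n$. All hypotheses are invariant under parabolic scaling and under multiplication of $\omega$ by a constant. We write
\[
[g]_{p,w;Q}=\Bigl(\frac1{w\mu(Q)}\int_Q|g|^pw\,d\mu\Bigr)^{1/p},\qquad[g]_Q=[g]_{2,1;Q}.
\]

\subsection{Pointwise estimates in one space dimension}

\begin{lem}\label{ode}
Let $I$ be a Whitney interval or an interval $(0,y_2)$, with $1/16\le|I|\le1$, and let $k_0=\lceil\beta\rceil+1$. Let $g_0,\dots,g_{k_0}$ be vector-valued functions on $I$. Suppose that for each $k<k_0$, the function $g_k$ is locally absolutely continuous and there is an absolutely continuous $V_k$ on $\bar I$ with
\[
|V_k|\approx\omega|g_k'|,\qquad|V_k'|\le N\omega|g_{k+1}|,\qquad V_k(0)=0\ \text{ if }I=(0,y_2).
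\]
Put $S=\fint_I(|g_0'|+|g_1|+\dots+|g_{k_0}|)\,d\mu$. Then, a.e. on $I$,
\[
|g_0'|\le NSh_I,\qquad|g_0|\le NS+\fint_I|g_0|\,d\mu .
\]
\end{lem}

\begin{proof}
The second bound follows from the first and Lemma \ref{weights}(ii). Normalize $\mu(I)=1$. If $I$ is a Whitney interval, then $|V_0|\le N\int_I(|V_0|+|V_0'|)\,dy\le NS$ and $1/\omega\le Nh_I$, and we are done.

Let $I=(0,y_2)$. Then $1/\omega=y/(\theta m)$, $y\le Nm(y)^{1/\beta}$, and $\int_I\theta^{-1}dy\le N$. With $e_j=\max(1-j/\beta,0)$, we claim that
\[
|V_k|\le NS\,m^{1-e_j}\qquad\text{for }0\le k\le k_0-1-j .
\]
For $j=0$ this follows by integrating $V_k'$. Assume it for some $j$, and let $1\le k\le k_0-1-j$. Then $|g_k'|\le NSm^{-e_{j+1}}/\theta$. Since $|g_k|\le NS$ at some point of $(y_2/2,y_2)$ and $m$ is increasing, we get $|g_k|\le NSm^{-e_{j+1}}$. As $e_{j+1}<1$,
\[
|V_{k-1}(y)|\le NS\int_0^ym^{-e_{j+1}}\,dm\le NS\,m(y)^{1-e_{j+1}} .
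\]
This proves the claim. Taking $j=k_0-1$ gives $|g_0'|\le NSy/\theta\le NSh_I$.
\end{proof}

\begin{lem}\label{oned}
Let $d=1$ and $a=A^{11}$, and let $Q$ be a cylinder of radius $r$. Consider
\begin{equation}\label{1d}
\omega a_0u_t-D(\omega aDu)=-D(\omega F)+\omega f\quad\text{in }Q,
\end{equation}
with the conormal condition.

{\rm(i)} For $F,f\in L_2(Q,\mu)$ there is an energy solution $v$ with $r^{-1}[v]_Q+[Dv]_Q\le N([F]_Q+r[f]_Q)$.

{\rm(ii)} Every homogeneous energy solution satisfies $|u|\le N[u]_Q$ and $|Du|\le Nh_Q[Du]_Q$ a.e. on $\frac12Q$.
\end{lem}

\begin{proof}
We may take $r=1$, $\mu(Q)=1$, and top time $0$. For (i), solve \eqref{eq} with $\lambda=1$, $C_0=a_0$, and data $e^{-t}(F,f)1_Q$, and multiply the solution by $e^t$.

For (ii), suppose first that all time derivatives of $u$ and $Du$ are locally in $L_2(\mu)$. Define
\[
\mathcal Ju=u_t\ \text{ in case (a)},\qquad\mathcal Ju=a^{-1}a_0u_t=\omega^{-1}D(\omega Du)\ \text{ in case (b)}.
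\]
In both cases $\mathcal Ju$ is again a homogeneous solution. Test the equation for $u$ with $\phi^2\mathcal Ju$ in case (a), and with $\phi^2(a^{-1})^T\mathcal Ju$ in case (b). Also apply \eqref{cacc} to $\mathcal Ju$ with the cutoff $\phi^2$. In $L_2(\mu)$ norms we obtain
\begin{equation}\label{two}
\|\phi\mathcal Ju\|^2\le N\|Du\,1_{\operatorname{supp}\phi}\|\bigl(\|\phi^2D\mathcal Ju\|+\|\phi\mathcal Ju\|\bigr),\qquad\|\phi^2D\mathcal Ju\|\le N\|\phi\mathcal Ju\| .
\end{equation}
The regularity we assumed follows by induction from the same two computations, applied to backward difference quotients in $t$. In case (b) they contain additional terms, which are products of derivatives of $a$ and lower time derivatives of $Du$.

Iterating \eqref{two} bounds $\mathcal J^ku$ and $D\mathcal J^ku$, for $k\ge1$, in $L_2(\frac34Q,\mu)$ by $N_k[Du]_{\frac78Q}$. The latter is at most $N_k\min([u]_Q,[Du]_Q)$ by \eqref{cacc}. For $k\ge0$ we have $|\partial_t\mathcal J^ku|\le N|\mathcal J^{k+1}u|$ and $|\partial_tD\mathcal J^ku|\le N|D\mathcal J^{k+1}u|$. Hence the corresponding spatial norms are bounded uniformly in $t$.

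Now apply Lemma \ref{ode} at fixed $t$, with $g_k=\mathcal J^ku$ and $V_k=\omega aDg_k$. To reach a point $y$ of the spatial side of $\frac12Q$, use $I=(0,\frac18)$ if $y<\frac18$, and $I=I_{1/32}(y)$ otherwise. In both cases $I$ lies in the spatial side of $\frac34Q$, and $h_I\approx h_Q$.
\end{proof}

Lemma \ref{oned} and \eqref{cacc} also hold for functions with values in $\R^n\otimes E$, where $E$ is a separable Hilbert space. Indeed, expand in an orthonormal basis of $E$ and sum the squared estimates.

\subsection{Reverse H\"older estimates for homogeneous systems}

\begin{prop}\label{rh}
Let $w\in\cW_p(\omega)$ be a weight on $\Omega_\infty$. If $u$ is a homogeneous energy solution in $4Q$, then $[\U]_{p,w;Q}\le N[\U]_{4Q}$.
\end{prop}

\begin{proof}
Let $Q$ have radius $1$, and let $[\U]_{4Q}=1$. Write $Q=\sQ\times B_1'$, where $\sQ$ is a cylinder in the variables $(t,x_d)$.

\emph{Step 1: reduction to one space dimension.} Put $\tilde u=(D_{x'}u,\sqrt\lambda u)$ and
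\[
|g|_k(t,x_d)=\Bigl(\sum_\partial\int_{B_1'}|\partial g|^2dx'\Bigr)^{1/2},
\]
where $\partial$ runs over products of at most $k$ of the operators $D_1,\dots,D_{d-1},\sqrt\lambda$. These operators commute with the system. So \eqref{cacc} and difference quotients give
\begin{equation}\label{tang}
\bigl[\,|\tilde u|_k+|D_d\tilde u|_k+|D_du|_k\,\bigr]_{3\sQ}\le N_k\qquad\text{for all }k .
\end{equation}
Regard $u$ as a function of $(t,x_d)$ with values in the Hilbert space normed by $|\cdot|_k$. It solves \eqref{1d} with $a=A^{dd}$ and
\[
F=-\sum_{j<d}A^{dj}D_ju,\qquad f=\sum_{i<d}\sum_{j\le d}A^{ij}D_iD_ju-\lambda C_0u .
\]
The same is true with $\tilde u$ in place of $u$. For a cylinder $\sQ'\subset3\sQ$ of radius $r\le2$, set
\[
\Phi_k(g,\sQ')=[\,|g|_k]_{\sQ'}+r[\,|D_dg|_k]_{\sQ'} .
\]
For the data of either $u$ or $\tilde u$, we have
\begin{equation}\label{data}
[\,|F|_k]_{\sQ'}+r[\,|f|_k]_{\sQ'}\le N_k\Phi_{k+2}(\tilde u,\sQ').
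\end{equation}

\emph{Step 2: $\tilde u$ is bounded.} Let $\sQ^0$ have radius $2$ and center in $\overline\sQ$, and put $\sQ^j=2^{-j}\sQ^0$. We claim that
\begin{equation}\label{Phi}
\Phi_k(\tilde u,\sQ^j)\le N_k\qquad\text{for all }j,k\ge0.
\end{equation}
Fix $k$, and let $v_j$ be given by Lemma \ref{oned}(i) on $\sQ^j$ for the data of $\tilde u$. By \eqref{data}, $\Phi_k(v_j,\sQ^j)\le N2^{-j}\Phi_{k+2}(\tilde u,\sQ^j)$.

A homogeneous solution $g$ of \eqref{1d} in $\sQ^j$ satisfies $\Phi_k(g,\sQ^i)\le N\Phi_k(g,\sQ^j)$ for all $i\ge j$, by Lemma \ref{oned}(ii), \eqref{cacc}, and doubling. Apply this to the terms of
\[
\tilde u=(\tilde u-v_0)+\sum_{j<i}(v_j-v_{j+1})+v_i\quad\text{on }\sQ^i .
\]
We get
\[
\Phi_k(\tilde u,\sQ^i)\le N_k+N_k\sum_{j\le i}2^{-j}\Phi_{k+2}(\tilde u,\sQ^j).
\]
By \eqref{tang} and doubling, $\Phi_k(\tilde u,\sQ^j)\le N_k2^{je}$ for all $j,k$ and some $e=e(\beta)\in\frac12+\mathbb N$. The last display lowers $e$ to $\max(e-1,0)$. Finitely many repetitions prove \eqref{Phi}.

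\emph{Step 3: stopping time.} Fix $k=d$. Subdivide $\sQ$ repeatedly, cutting the time side into four equal parts and the $x_d$ side into two. For a resulting rectangle $\sR$ of time length $r^2$, let $\sR^*$ be the cylinder of radius $2r$ centered at the midpoint of the top of $\sR$. Then $\sR\subset\frac12\sR^*$, and $\sR_1\subset\sR$ implies $\sR_1^*\subset\sR^*$.

Let $v_\sR$ be given by Lemma \ref{oned}(i) on $\sR^*$ for the data of $u$. By \eqref{data} and \eqref{Phi}, $[\,|D_dv_\sR|_k]_{\sR^*}\le N$. Select the maximal rectangles $\sR_1\subsetneq\sR$ with $[\,|D_dv_\sR|_k]_{\sR_1^*}>\Lambda$. By the weak type inequality, we can fix $\Lambda$ so large that their union has measure at most $\mu(\sR)/2$.

Off this union, $|D_dv_\sR|_k\le N$ a.e. on $\sR$. For a selected $\sR_1$, maximality gives $[\,|D_dv_\sR|_k]_{\sR_1^*}\le N$. Since $v_\sR-v_{\sR_1}$ is homogeneous in $\sR_1^*$, Lemma \ref{oned}(ii) yields
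\[
|D_dv_\sR-D_dv_{\sR_1}|_k\le Nh_{\sR_1^*}\quad\text{on }\sR_1 .
\]
Likewise, $|D_du-D_dv_\sQ|_k\le Nh_{\sQ^*}$ on $\sQ$.

Start with $\mathcal S_0=\{\sQ\}$, and let $\mathcal S_{j+1}$ consist of the rectangles selected from the members of $\mathcal S_j$. The union $E_j$ of $\mathcal S_j$ satisfies $\mu(E_j)\le2^{-j}\mu(\sQ)$, so the selection stops at almost every point. By \eqref{Phi}, $|\tilde u|_k\le N$ a.e. on $\sQ$. The Sobolev embedding in $x'$ now gives
\[
|\U|\le N\sum_{j\ge0}\sum_{\sR\in\mathcal S_j}h_{\sR^*}1_{\sR\times B_1'}\quad\text{a.e. on }Q .
\]

\emph{Step 4: summation.} Cover $B_1'$ by balls of radius $r$, centered in $B_1'$, whose concentric halves are disjoint. By \eqref{hQ} and doubling,
\[
\int_{\sR\times B_1'}h_{\sR^*}^pw\,d\mu\le Nw\mu(\sR\times B_2').
\]
Since $w\in A_p(\mu)$, we have $w\mu(E_j\times B_2')\le N2^{-j\delta}w\mu(Q)$. Summing the $L_p(w\,d\mu)$ norms over $j$ completes the proof.
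\end{proof}

The next lemma is a form of Simon's absorption lemma \cite{Si}. It holds equally for intervals.

\begin{lem}\label{abs}
Let $\Psi$ be a finite absolutely continuous measure on a cylinder $Q$ of radius $1$, and let $M\ge0$. There is $\eta=\eta(d,M)>0$ with the following property. If $\Psi(Q')\le\eta\Psi(4Q')+\Xi r^{-M}$ whenever $Q'$ has radius $r$ and $4Q'\subset Q$, then $\Psi(\frac18Q)\le N\Xi$.
\end{lem}

\begin{proof}
Let $S=\sup\{r^M\Psi(Q'):8Q'\subset Q\}$, which is finite. For such $Q'$, cover $4Q'$ by $N(d)$ cylinders $Q_i$ of radius $r/2$ centered in $\overline{4Q'}$. Then $8Q_i\subset8Q'$. Hence $S\le\eta N(d)2^MS+\Xi$.
\end{proof}

\begin{cor}\label{rh2}
Let $w\in\cW_p(\omega)$ and $\bar w\in\cW_{\bar p}(\omega)$. If $u$ is a homogeneous energy solution in $32Q$, then $[\U]_{\bar p,\bar w;Q}\le N[\U]_{p,w;32Q}$.
\end{cor}

\begin{proof}
Normalize $32Q$ to have radius and measure $1$, and let $4Q'\subset32Q$. H\"older's inequality, $w\in A_p(\mu)$, and Proposition \ref{rh} for $(p',w^*)$ give
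\[
[\U]_{Q'}^2\le N[\U]_{p,w;Q'}[\U]_{p',w^*;Q'}\le N[\U]_{p,w;Q'}[\U]_{4Q'} .
\]
By Young's inequality and the doubling of $w\mu$, Lemma \ref{abs} applies to $d\Psi=|\U|^2d\mu$ with $\Xi=N[\U]^2_{p,w;32Q}$. Thus $[\U]_{4Q}\le N[\U]_{p,w;32Q}$. Now apply Proposition \ref{rh} for $(\bar p,\bar w)$.
\end{proof}

\subsection{$L_p$ estimates for inhomogeneous systems}

We include a proof of the version of the Caffarelli--Peral--Shen lemma that we need. Let $\nu$ be an absolutely continuous doubling measure on $\Omega_\infty$. Let $\cM_rH(z)$ be the supremum of $(\fint_QH^rd\nu)^{1/r}$ over cylinders $Q\subset\Omega_T$ containing $z$.

\begin{lem}\label{real}
Let $1\le p_0<p<p_1<\infty$, $0\le H\in L_{p_0}(\Omega_T,\nu)$, and $\Gamma\ge0$. Suppose that on each cylinder $Q\subset\Omega_T$ we have $H\le H_1+H_2$, where $H_1,H_2\ge0$ and
\[
\Bigl(\fint_QH_1^{p_0}d\nu\Bigr)^{1/p_0}\le\inf_Q\Gamma,\qquad\Bigl(\fint_QH_2^{p_1}d\nu\Bigr)^{1/p_1}\le N_0\bigl(\inf_Q\cM_{p_0}H+\inf_Q\Gamma\bigr).
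\]
Then $\|H\|_{L_p(\nu)}\le N\|\Gamma\|_{L_p(\nu)}$.
\end{lem}

\begin{proof}
Let $E=\{\cM_{p_0}H>\Lambda\}$ and $Z(\Lambda)=\int_{\{H>\Lambda\}}H^{p_0}d\nu$. The weak type inequality gives $\Lambda^{p_0}\nu(E)\le NZ(\Lambda/2)$. Up to a null set, $E$ is the union of its maximal parabolic dyadic cubes $C$. Each $C$ lies in a cylinder $Q\not\subset E$ of comparable size.

Let $L\ge1\ge\delta>0$. If $\inf_Q\Gamma\le\delta\Lambda$, then
\[
\int_{C\cap\{H>L\Lambda\}}H^{p_0}d\nu\le N\int_Q\bigl(H_1^{p_0}+(L\Lambda)^{p_0-p_1}H_2^{p_1}\bigr)d\nu\le N(\delta^{p_0}+L^{p_0-p_1})\Lambda^{p_0}\nu(C).
\]
Otherwise $C\subset\{\Gamma>\delta\Lambda\}$, and we use $\int_CH^{p_0}d\nu\le N\Lambda^{p_0}\nu(C)$. Hence
\[
Z(L\Lambda)\le N(\delta^{p_0}+L^{p_0-p_1})Z(\Lambda/2)+N\Lambda^{p_0}\nu\{\Gamma>\delta\Lambda\}.
\]
The finite quantity $Y(R)=\int_0^R\Lambda^{p-p_0-1}Z(\Lambda)\,d\Lambda$ therefore satisfies
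\[
L^{p_0-p}Y(LR)\le N(\delta^{p_0}+L^{p_0-p_1})Y(R)+N\delta^{-p}\|\Gamma\|^p_{L_p(\nu)} .
\]
Choose $L$ large and then $\delta$ small, absorb the first term, and let $R\to\infty$.
\end{proof}

\begin{prop}\label{simple}
Let $w\in\cW_p(\omega)$ be a weight on $\Omega_\infty$, and put $\rho=(w\theta)^{1/p}$. There is $\epsilon>0$, depending only on $d,p,K,\beta,[w]_{\cW_p}$, such that the following holds for $|1/r-1/p|<\epsilon$. We have $\rho^r/\theta\in\cW_r(\omega)$, and
\[
\|\rho\,\cT G\|_{L_r(\ell)}\le N\|\rho\,G\|_{L_r(\ell)}\qquad\text{for all }G\in L_2(\mu),\ \lambda>0 .
\]
Here $N$ depends in addition only on $\kappa$ and $r$. In particular, $\cT$ is bounded on $L_p(w\,d\mu)$.
\end{prop}

\begin{proof}
\emph{Step 1: a parallelogram of spaces.} For $s\in(0,1)$, put
\[
\{g\}_s=\sup_Q\,\langle g\rangle_{1/s,Q}\,\langle1/g\rangle_{1/(1-s),Q}.
\]
Then $\{1/g\}_{1-s}=\{g\}_s$. By H\"older's inequality, $\log\{g\}_s$ is convex in $(s,\log g)$.

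Let $b=\rho\theta^{-1/2}$ and $\rho_\tau=\theta^{1/2}b^\tau$. To a point $(s,\tau)$ we attach the norm $\|\rho_\tau G\|_{L_{1/s}(\ell)}$. This is the norm of $L_{1/s}(w_{s,\tau}d\mu)$, where $w_{s,\tau}=\rho_\tau^{1/s}/\theta$. The point $(\frac12,0)$ gives $L_2(\mu)$, and $(\frac1p,1)$ gives $L_p(w\,d\mu)$. Duality with respect to $\mu$ is the reflection $(s,\tau)\mapsto(1-s,-\tau)$. The condition $w_{s,\tau}\in\cW_{1/s}(\omega)$ means
\begin{equation}\label{par}
\{b^\tau\theta^{1/2}\}_s+\{b^\tau\theta^{-1/2}\}_s\le N .
\end{equation}
By the reverse H\"older inequality, $\{b^\tau\theta^{\pm\tau/2}\}_s\le N$ for $(s,\tau)$ near $(\frac1p,1)$. Convexity gives \eqref{par} at those of these points with $\tau\ge1$. Reflecting and using convexity again, we obtain \eqref{par} on
\[
\Pi=\bigl\{(s,\tau):|\tau|\le1+\epsilon,\ |s-\tfrac12-\tau(\tfrac1p-\tfrac12)|\le\epsilon\bigr\}
\]
for some $\epsilon>0$. Also $\{b\}_{1/p}\le N$, so $b\in A_2(\ell)$.

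Call a point \emph{good} if $\cT$ and $\cT^*$ are bounded in its norm, uniformly over $\lambda>0$ and over simple coefficients with the given $\kappa$. The center $(\frac12,0)$ is good, and reflection preserves goodness.

\emph{Step 2: moving along lines.} Let $(s_0,\tau_0)$ and $(s,\tau)$ be interior points of $\Pi$ on a line $\tau-\tau_0=\eta(s-s_0)$, with $\eta\in\{0,1\}$. We claim that if $(s_0,\tau_0)$ is good, then so is $(s,\tau)$.

After a reflection, we may assume $s<s_0$. Choose $(s_1,\tau_1)\in\Pi$ on the same line with $s_1<s$, and let $p_i=1/s_i$. Put
\[
g=\rho_{\tau_0}b^{-\eta s_0},\qquad d\nu=b^\eta d\ell .
\]
The measure $\nu$ is doubling. At every point $(s',\tau')$ of the line, $w_{s',\tau'}d\mu=g^{1/s'}d\nu$.

By Jensen's inequality, \eqref{par}, and $b\in A_2(\ell)$, the averages $\langle\rho_{\tau_i}\rangle_{p_i,Q}$ and $\langle b^\eta\rangle_{1,Q}$ are comparable to the corresponding geometric means. Therefore
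\[
\Bigl(\fint_Qg^{p_i}d\nu\Bigr)^{1/p_i}\approx\exp\fint_Q\log g\,d\ell\qquad(i=0,1).
\]
So for homogeneous energy solutions in $32Q$, Corollary \ref{rh2} gives
\begin{equation}\label{rh3}
\Bigl(\fint_Q|g\U|^{p_1}d\nu\Bigr)^{1/p_1}\le N\Bigl(\fint_{32Q}|g\U|^{p_0}d\nu\Bigr)^{1/p_0}.
\end{equation}

Let $G$ be bounded with bounded support. Apply Lemma \ref{real} with exponent $1/s$ and
\[
H=g|\cT G|,\quad H_1=g|\cT(G1_{32Q})|,\quad H_2=g|\cT(G-G1_{32Q})|,\quad\Gamma=N\cM_{p_0}(g|G|).
\]
Goodness of $(s_0,\tau_0)$ gives $H\in L_{p_0}(\nu)$ and bounds the $L_{p_0}(\nu)$ average of $H_1$ over $32Q$. Then \eqref{rh3} and $H_2\le H+H_1$ give the bound for $H_2$. We conclude that $\|g\,\cT G\|_{L_{1/s}(\nu)}\le N\|gG\|_{L_{1/s}(\nu)}$. Truncation and Fatou's lemma extend this to all $G\in L_2(\mu)$. Reversing time gives the same bound for $\cT^*$, and the claim follows.

\emph{Step 3.} Each interior point of $\Pi$ can be joined to the center by a polygonal path in the interior whose sides have slope $0$ or $1$. The path depends only on the point, $p$, and $\epsilon$. By Step 2, every interior point is good. In particular, $(1/r,1)$ is good.
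\end{proof}

\section{Systems with partially BMO coefficients in weighted spaces}\label{s5}

We use Rubio de Francia's extrapolation theorem in the following form \cite[Theorem 2.5]{DK18}. If $[w_0]_{A_q(\R)}\le K$, there is $\Lambda=\Lambda(p,q,K)$ with this property: whenever $\|f\|_{L_p(\tilde w)}\le N_0\|g\|_{L_p(\tilde w)}$ for all $\tilde w$ with $[\tilde w]_{A_p(\R)}\le\Lambda$, we have $\|f\|_{L_q(w_0)}\le NN_0\|g\|_{L_q(w_0)}$.

If $\tilde w\in A_p(\R)$ and $w_1\in\cW_p(\omega)$, then $\tilde w(t)w_1(x)\in\cW_p(\omega)$. So Proposition \ref{simple} gives, for simple coefficients as in Section \ref{s4},
\begin{equation}\label{mixed}
\|\cT G\|_{L_{q,p}(w\,d\mu)}\le N\|G\|_{L_{q,p}(w\,d\mu)}\qquad\text{for }G\in L_2(\mu).
\end{equation}
By Lemma \ref{class}, functions in $L_{q,p}(w\,d\mu)$ are locally $\mu$-integrable up to the boundary. They are also locally Lebesgue integrable in the interior, since $w_1\theta\in A_p(\ell)$.

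\begin{lem}\label{uniq}
Let $\cA=\Id$ and $\lambda>0$, and let $w$ be as in Theorem \ref{main}. A homogeneous solution with $u,Du\in L_{q,p}(\Omega_T,w\,d\mu)$ is zero.
\end{lem}

\begin{proof}
Let $\bar u$ be the convolution of $u$, in $(t,x')$, with an arbitrary function in $C_0^\infty((0,1)\times B_1')$. At fixed $(t,x')$, let $g_k$ be the vector of all $(t,x')$-derivatives of $\bar u$ of order at most $2k$. Then
\[
(\omega g_k')'=\omega(a_0\partial_t-\Delta_{x'}+\lambda)g_k,
\]
and $\omega g_k'$ vanishes at $x_d=0$. By H\"older's inequality and doubling, the $\mu$-averages of $|u|+|Du|$ over unit cylinders grow at most polynomially.

Apply Lemma \ref{ode} on the intervals $(j,j+1)$, $j\ge0$, to $\bar u$ and to $D_{x'}\bar u$. It shows that $\bar u$ grows at most polynomially. With Lemma \ref{weights}(ii), it also shows that $\bar u$ is an energy solution in every cylinder of $\Omega_T$. For $Q$ of radius $r$, iterating \eqref{cacc} gives
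\[
\int_Q|\bar u|^2d\mu\le N_j(\lambda r^2)^{-j}\int_{2^jQ}|\bar u|^2d\mu .
\]
Take $j$ large and let $r\to\infty$. Then $\bar u=0$, and hence $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda>0$. Call a solution and its data \emph{regular} if $\U$ and $G$ belong to $L_r(\Omega_T,\bar w\,d\mu)$ for all $r\in(1,\infty)$ and all $\bar w\in\cW_r(\omega)$. This includes $L_2(\mu)$.

\emph{Step 1: regular solutions with short time support, $q=p$.} Suppose that $u$ is supported in a time interval of length $(\delta R_0)^2$. If $R_0=\infty$, this is no restriction. Let $\rho=(w\theta)^{1/p}$ and $H=\rho|\U|$. Fix $p_0<p_2<p<p_1$ in the range of Proposition \ref{simple}, and put $1/p_3=1/p_0-1/p_2$. We verify the hypotheses of Lemma \ref{real} for $\nu=\ell$.

Let $Q\subset\Omega_T$ have radius $r$, and suppose first that $32r\le R_0$. Take $\bar\cA$ from Assumption \ref{ass} for $32Q$. After mollifying it in $t$, we may assume that it is as in Section \ref{s4} and that $\fint_{32Q}|\cA-\bar\cA|\,d\mu\le2\gamma_0$. By Lemma \ref{weights}(ii) and the Cauchy--Schwarz inequality, $\fint_{32Q}|\cA-\bar\cA|\,d\ell\le N\gamma_0^{1/2}$. Let $\bar\cT$ be the solution operator for $\bar\cA$, and put
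\[
\tilde G=\bigl(G+(\bar\cA-\cA)\U\bigr)1_{32Q},\qquad H_1=\rho|\bar\cT\tilde G|,\qquad H_2=\rho|\U-\bar\cT\tilde G| .
\]
Proposition \ref{simple} and H\"older's inequality give
\[
\langle H_1\rangle_{p_0,32Q}\le N\langle\rho G\rangle_{p_0,32Q}+N\gamma_0^{1/(2p_3)}\langle H\rangle_{p_2,32Q}.
\]
The difference $\U-\bar\cT\tilde G$ comes from a homogeneous energy solution for $\bar\cA$ in $32Q$. So \eqref{rh3}, with $\eta=0$ and $g=\rho$, gives $\langle H_2\rangle_{p_1,Q}\le N\langle H+H_1\rangle_{p_0,32Q}$.

If $32r>R_0$, take $H_1=H$ and $H_2=0$. The support condition gives $\langle H\rangle_{p_0,Q}\le N\delta^{2/p_3}\langle H\rangle_{p_2,Q}$.

Thus Lemma \ref{real} applies with
\[
\Gamma=N\cM_{p_0}(\rho|G|)+N\bigl(\gamma_0^{1/(2p_3)}+\delta^{2/p_3}\bigr)\cM_{p_2}H .
\]
Since $H\in L_p(\ell)$, we may fix $\gamma_0$ and $\delta$ small and absorb the last term. This yields $\|\U\|\le N\|G\|$.

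\emph{Step 2: all regular solutions.} Let $R_0<\infty$ and $q=p$. Choose a smooth $\zeta$, supported in an interval of length $(\delta R_0)^2$, with $\|\zeta\|_{L_p}=1$ and $\|\zeta'\|_{L_p}\le N(\delta R_0)^{-2}$. The function $\zeta(t-s)u$ has data $\zeta(t-s)G+(0,\lambda^{-1/2}\zeta'(t-s)a_0u)$. Apply Step 1, take $p$th powers, and integrate in $s$. This gives
\[
\|\U\|\le N\|G\|+N\lambda^{-1}(\delta R_0)^{-2}\|\U\| .
\]
So $\|\U\|\le N\|G\|$ when $\lambda\ge\lambda_0R_0^{-2}$ and $\lambda_0$ is large.

For general $q$, choose $\gamma_0$ and $\lambda_0$ so that this holds for all time weights with $[\tilde w]_{A_p}\le\Lambda$. Extrapolation then gives \eqref{est} for regular solutions.

\emph{Step 3: general solutions.} Let $\cT_1$ be the solution operator for $\cA=\Id$ and the given $a_0$. By \eqref{mixed} and density, it extends to $L_{q,p}(w\,d\mu)$ and produces solutions there.

Let $u$ be a solution with data $G$, with $\U,G\in L_{q,p}(\Omega_T,w\,d\mu)$. Put $G^0=G+(\Id-\cA)\U$, extended by zero for $t\ge T$. By Lemma \ref{uniq}, $\U=\cT_1G^0$ on $\Omega_T$. Approximate $G^0$ by bounded functions $G^0_k$ with bounded support, and set
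\[
\U_k=\cT_1G^0_k,\qquad G_k=G^0_k-(\Id-\cA)\U_k .
\]
These correspond to solutions for $\cA$, which are regular by Proposition \ref{simple}. Since $(\U_k,G_k)\to(\U,G)$, estimate \eqref{est} holds for $u$. Uniqueness follows.

The coefficients $(1-s)\Id+s\cA$, $0\le s\le1$, satisfy the same assumptions. So existence follows by the method of continuity, starting from $\cT_1$. Finally, for $\lambda=0$ and $R_0=\infty$, add $\eta\omega C_0u$ to both sides of \eqref{eq}, apply \eqref{est} with $\eta$ in place of $\lambda$, and let $\eta\to0$.
\end{proof}

\section{Systems with singular lower-order terms}\label{s6}

Muckenhoupt's theorem \cite{Mu} states that, for weights $\rho_1,\rho_2$ on an interval $(y_1,y_2)$,
\begin{equation}\label{hardy}
\Bigl\|\int_{y_1}^yg\Bigr\|_{L_p(\rho_1)}\le2\sup_r\Bigl(\int_r^{y_2}\rho_1\Bigr)^{1/p}\Bigl(\int_{y_1}^r\rho_2^{1-p'}\Bigr)^{1/p'}\|g\|_{L_p(\rho_2)}.
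\end{equation}
The mirror image holds for $\int_y^{y_2}g$.

\begin{proof}[Proof of Corollary \ref{lower}]
The argument is that of \cite[Section 6]{BD}. Suppose that $K_2<\infty$. The doubling measure $w_3\omega\,dy$ has infinite mass, so $u=-\int_{x_d}^\infty D_du$. Hence $\|u/x_d\|\le2K_2\|D_du\|$.

Suppose that $K_3<\infty$. The function $F_*=\omega^{-1}\int_0^{x_d}\omega F_0\,y^{-1}dy$ satisfies $\|F_*\|\le2K_3\|F_0\|$. In the weak formulation, the term $\omega x_d^{-1}F_0$ amounts to adding $-F_*$ to $F^d$.

Split $B,\hat B,C$ into pieces bounded by the individual terms in their assumed bounds. Move the $B$ terms into $F$. Move the pieces of $\hat B$ and $C$ whose bounds contain $K_3^{-1}$ into $F_0$, and the remaining pieces into $f$. The lower-order terms then become data depending linearly on $u$, with norm at most
\[
N\bigl(\varepsilon+K_1\lambda^{-1/2}+K_1^2\lambda^{-1}\bigr)\|\U\| .
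\]
For small $\varepsilon$ and large $M$, Theorem \ref{main} and the contraction principle finish the proof. When $\lambda=0$ we have $K_1=0$, and the terms containing $K_1$ are absent.
\end{proof}

\section{Necessity of the conditions on the weights}\label{s7}

Write $\sigma(I)=\int_I\omega^{-1}$ and $\mathcal L\psi=\omega^{-1}(\omega\psi')'$. By the Cauchy--Schwarz inequality, $|I|^2\le\mu(I)\sigma(I)$.

We will use explicit test functions. Let $I$ be an interval whose concentric triple $3I$ has closure in $\R_+$. Let $V_I$ be the continuous function that equals $1$ on $I$, vanishes off $3I$, and is an affine function of $m(y)$ on each of the two remaining intervals. Put
\[
\sigma_I=\int V_I/\omega,\qquad\psi_I(y)=\sigma_I^{-1}\int_0^yV_I/\omega .
\]
Then $\psi_I$ increases from $0$ to $1$ across $3I$, and
\begin{equation}\label{psi}
\sigma(I)\le\sigma_I\le\sigma(3I),\qquad\psi_I'=\frac1{\sigma_I\omega}\ \text{ on }I,\qquad|\mathcal L\psi_I|\le\frac N{\sigma_I\mu(I)} .
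\end{equation}

\begin{proof}[Proof of Theorem \ref{nec}(i)]
Sufficiency is \eqref{mixed}. Assume the model estimate. We verify the conditions of Lemma \ref{class}.

\emph{Step 1: $w_1\in A_p(\mu)$.} For $y\in I=(y_1,y_2)$ we have $\mu((y_1,y))\,\sigma((y,y_2))\le N|I|^2$. For a Whitney interval this is the $A_2^W$ condition. Otherwise the left side is at most $\int_0^{y_2}m/\omega=\int_0^{y_2}y/\theta\le Ny_2^2$. By \eqref{hardy}, we obtain the Poincar\'e inequality
\[
\inf_c\int_I|g-c|^2d\mu\le N|I|^2\int_I|g'|^2d\mu .
\]
By Sturm's theorem \cite{St}, doubling and this inequality imply that the heat kernel of the Dirichlet form $\int|g'|^2d\mu$ on $[0,\infty)$ is bounded below by $N^{-1}\mu(I_{\sqrt t}(y))^{-1}e^{-N|y-\bar y|^2/t}$. The heat kernel on $\R^d_+$ is its product with the Gaussian kernel in $x'$.

Let $P$ be a spatial cylinder of radius $r$. Take $\lambda=r^{-2}$, $F=0$, and $f=1_{(0,r^2)}(t)f_0(x)$, where $f_0=\min(w_1^*,M)1_P$. Duhamel's formula gives $\sqrt\lambda u\ge N^{-1}\fint_Pf_0\,d\mu$ on $(2r^2,3r^2)\times P$. Since $w_0$ is doubling and $f_0^pw_1\le f_0$, the model estimate yields
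\[
\Bigl(\fint_Pf_0\,d\mu\Bigr)w_1\mu(P)^{1/p}\le N\Bigl(\int_Pf_0\,d\mu\Bigr)^{1/p}.
\]
Letting $M\to\infty$ proves that $w_1\in A_p(\mu)$. In particular, $w_1\mu$ is doubling.

\emph{Step 2: the inequalities \eqref{hQ}.} Let $P=B_r'\times I$, where $I=I_r(y)$ and $y\ge20r$. The function $\psi=\psi_I-\psi_{I+6r}$ is supported in the closure of the Whitney interval $(y-3r,y+9r)$. By \eqref{psi} and $A_2^W$, we have $|\psi|\le1$, $|\mathcal L\psi|\le Nr^{-2}$, and $\psi'\approx r^{-1}\theta_I/\theta$ on $I$.

Let $u=\zeta(t)\chi(x')\psi(x_d)$, with standard cutoff functions at scale $r$. Then $u\in\mathcal V$ solves the model equation with $\lambda=r^{-2}$, $F=0$, and $|f|\le Nr^{-1}$, where $f$ is supported in a cylinder of radius $Nr$. The model estimate and doubling give
\[
\int_P(\theta_I/\theta)^pw_1\,d\mu\le Nw_1\mu(P).
\]
If $y<20r$, then $\theta_I\approx1$. Cover $P$, with bounded overlap, by spatial cylinders in $NP$ whose centers have height $20$ times their radius. The corresponding $\theta_J$ are also comparable to $1$, and summing gives the same bound. This proves the first inequality in \eqref{hQ}.

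By duality and time reversal, the model estimate holds with exponents $q',p'$ and weight $w_0(-t)^{1-q'}w_1^*(x)$. This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}(ii)]
By Lemmas \ref{weights} and \ref{class}, $1\in\cW_p(\omega)$ if and only if $\omega\in A^W_{\min(p,p')}$. In view of (i), it remains to deduce $\omega\in A_2^W$ from the model estimate when $\max(p,p')>\beta$. By duality we may assume $p>\beta\ge2$.

Let $\psi,F,V$ have compact support in $\R_+$, with $\psi'=F+V/\omega$ and with $F$ and $V'/\omega$ bounded. Apply the model estimate to $\zeta(t/R^2)\chi(x'/R)\psi(x_d)$ and let $R\to\infty$. In $L_p(\R_+,\mu)$ norms, this gives
\begin{equation}\label{test}
\|\psi'\|\le N\bigl(\|F\|+\sqrt\lambda\|\psi\|+\lambda^{-1/2}\|V'/\omega\|\bigr)\qquad\text{for all }\lambda>0 .
\end{equation}
Put $X_e(I)=(\fint_I\omega^{-e}d\mu)^{1/e}$, so that $X_1(I)=|I|/\mu(I)$ and $X_2(I)^2=\sigma(I)/\mu(I)$.

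Let $I=I_r(y)$ with $y>4r$. Let $\chi_1$ decrease linearly from $1$ to $0$ on $(y+3r,y+4r)$ and be locally constant elsewhere. Apply \eqref{test} with $\psi=\psi_I\chi_1$, $F=\chi_1'$, and $\lambda=r^{-2}$. By \eqref{psi},
\begin{equation}\label{neck}
X_p(I)\le N\sigma(4I)/r .
\end{equation}

Put $\epsilon=(1-\beta/p)/2$. By \eqref{neck} and H\"older's inequality, $\sigma(J)=O(|J|^{(p-2)/(p-1)})$ for intervals $J\subset I$, and this exponent exceeds $\epsilon$. So some interval $J\subset I$ maximizes $\sigma(J)|J|^{-\epsilon}$. We claim that
\begin{equation}\label{J}
\sigma(J)\le N|J|^2/\mu(J).
\end{equation}
Cut $J$ into $M=\lceil10^{1/\epsilon}\rceil$ equal pieces. By maximality, each piece has $\sigma$-measure at most $\sigma(J)/10$. So at least nine pieces have $\sigma$-measure at least $\sigma(J)/(10M)$. Let $J_1$ and $J_2$ be the second and fifth of these from the left. Their triples are disjoint and lie in $J$.

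Apply \eqref{test} with $\psi=\psi_{J_1}-\psi_{J_2}$, $F=0$, and $\lambda=(\sigma(J)\mu(J))^{-1}$. This gives $X_p(J_1)\le NX_2(J_1)$. Interpolating $X_2$ between $X_1$ and $X_p$, we get $X_2(J_1)\le NX_1(J_1)$, which proves \eqref{J}.

By maximality, $\sigma(I)\le N(r/|J|)^\epsilon\sigma(J)$. Also, \eqref{J} and \eqref{doub} give
\[
\sigma(J)\le N|J|X_p(J)\le N|J|(r/|J|)^{\beta/p}X_p(I).
\]
Combining these with \eqref{neck} and \eqref{J}, we find
\[
\sigma(I)\le N\min\Bigl\{(|J|/r)^\epsilon\sigma(4I),\ (r/|J|)^{\epsilon+\beta}r^2/\mu(I)\Bigr\}.
\]
Hence $\sigma(I)\le\eta\,\sigma(4I)+N_\eta r^2/\mu(I)$ for every $\eta>0$. After scaling, Lemma \ref{abs} shows that $\sigma(I_{r/8}(y))\le Nr^2/\mu(I_r(y))$ whenever $y\ge2r$. Every Whitney interval is covered by boundedly many such intervals of comparable length. Thus $\omega\in A_2^W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{verb}]
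Assume (i). By Lemma \ref{weights}, all $\mu$-averages of powers of $h_Q$ are bounded. For $w\in A_p(\mu)$, H\"older's inequality and the reverse H\"older inequalities for $w$ and $w^*$ then give \eqref{hQ}. So (ii) follows from Lemma \ref{class}. Next, (ii) implies (iii) by \eqref{mixed}. Finally, (iii) implies (i) by Theorem \ref{nec}(ii) with $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cex}]
For $\omega=e^{-1/y}$ we have $m(y)\approx\omega(y)y^2/(1+y)$, so $\theta\approx1+1/y$. For each real $e$, the density $\theta^{e-1}\omega$ of $\theta^e\ell$ is comparable to an increasing function. Its integral over $I=(y_1,y_2)$ is therefore comparable to its integral over the right half of $I$, where $\theta\approx\theta(y_2)$. Thus $\fint_I\theta^ed\ell\approx\theta(y_2)^e$, and $1\in\cW_p(\omega)$.

Identify $\R^2$ with $\mathbb C$, and let $z=-1/p+\mathrm i$. Since $p\ne2$, the number $z^2+z$ is not real. So $z^2+z=\lambda_1e^{-2\mathrm i\vartheta}$ with $\lambda_1>0$ and $|\vartheta|<\pi/2$. Take $a_0=1$, $A^{ij}=\delta^{ij}e^{\mathrm i\vartheta}$, and $C_0=e^{-\mathrm i\vartheta}$. These satisfy \eqref{ell} with $\kappa=\cos\vartheta$.

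Suppose that \eqref{est} holds in $L_p(\mu)$ uniformly for large $\lambda$. For $\psi\in C_0^\infty(\R)$ and fixed cutoff functions $\zeta,\chi$, apply it with $F=0$ and
\[
u=\zeta(t)\chi(x')\psi\bigl((x_d-\varepsilon)/\varepsilon^2\bigr),\qquad\lambda=\lambda_1\varepsilon^{-4}.
\]
As $\varepsilon\to0$, we have $\omega(\varepsilon+\varepsilon^2s)/\omega(\varepsilon)\to e^s$ in $C^1_{\rm loc}$. In the limit,
\[
\lambda_1\|\psi\|_{L_p(e^sds)}\le N\|\psi''+\psi'-(z^2+z)\psi\|_{L_p(e^sds)} .
\]
Take $\psi(s)=e^{zs}\phi(s/R)$ with $0\ne\phi\in C_0^\infty(\R)$. The left side is comparable to $R^{1/p}$, while the right side is $O(R^{1/p-1})$. This is a contradiction for large $R$.
\end{proof}

\end{document}
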